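\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}

\begin{document}

\title{Unfolding the Template of a Chaotic Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The template of a chaotic attractor bounded by a genus--1 torus is encoded by an $n\times n$ linking matrix. The known algorithms for drawing it with minimal height take exponential time.
We prove that when the off-diagonal entries do not take both signs, the minimal height, torsions included, equals the largest absolute row sum of the matrix. We construct an optimal drawing in time linear in the size of the matrix and of the drawing.
For every other valid matrix, the same algorithm returns a topologically correct drawing in time $O(n^3)$, whose height is optimal up to an explicit additive term.
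We also give a necessary and sufficient test of validity that runs in time $O(n^2)$.
Two examples show that the earlier tests accept an invalid matrix and that the earlier search finds no drawing for a valid one.
\end{abstract}

\section{Introduction}

Chaotic attractors from physics, chemistry and biology are commonly compared through the way their periodic orbits are knotted~\cite{Gilmore}. Birman and Williams~\cite{BW} showed that these orbits can be carried by a branched surface, the template. Mindlin \textit{et al.}~\cite{Mindlin} and Melvin and Tufillaro~\cite{MT} encoded this surface by an integer matrix that counts the torsions and crossings of its strips.

Olszewski \textit{et al.}~\cite{Olszewski} automated the way back from the matrix to a picture. Their tool runs a series of validity tests and then finds a shortest schedule of the crossings by breadth-first search. One of their matrices with seven strips exhausted a machine with 1024~GB of memory. Later exact algorithms are faster but still exponential, and for arbitrary lists of crossings the scheduling problem is NP-hard~\cite{Firman,Yamanaka}.

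The crossings of a template are not arbitrary, however, because its strips are parts of one folded sheet. We use this fact to replace the search by a greedy unfolding of the sheet. The unfolding takes polynomial time on every valid matrix. When all crossings have the same sign, it attains the obvious lower bound on the height, which is therefore the optimum.

Section~\ref{sec:problem} defines the problem and states the result, and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:method} treats the validation of a matrix and then the construction of the drawing. Section~\ref{sec:performance} bounds the running time and compares the output with that of the earlier methods. Section~\ref{sec:conclusion} says what remains open.

\section{Problem Description}
\label{sec:problem}

As in~\cite{Olszewski}, a template is a sheet that is stretched and folded into $n\ge 2$ strips without being torn. We describe it by its cross-section, a curve that moves in a plane. The abscissa $x$ is the horizontal direction of the drawing, and the ordinate $y$ points towards the viewer. The words \emph{above} and \emph{below} always refer to $y$. Angles are measured counterclockwise, in half-turns. A positive crossing is a counterclockwise half-turn of two strips around each other.

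An \emph{arc} is an injective continuous map $\gamma\colon[1,n]\to\mathbb{R}^2$ together with a continuous choice of the angle $\theta(s,t)$ of the chord $\gamma(t)-\gamma(s)$, for $s<t$. Such a choice exists and is unique up to an even constant. We put $\theta(t,s)=\theta(s,t)$, and we let $\theta$ vary continuously during an isotopy. The \emph{point} $i$ is $\gamma(i)$, the centre of strip $i$. The $n-1$ curves $\gamma([i,i+1])$ are the \emph{edges}. Before it is folded, the cross-section is the \emph{straight arc} $\gamma(s)=(s,0)$, with $\theta=0$.

A \emph{folding} is an arc whose points occupy $(1,0),\dots,(n,0)$ in some order and whose edges are semicircles lying alternately above and below the axis. Its \emph{linking matrix} is
\begin{equation}\label{eq:def}
M_{ij}=\theta(i,j)\quad(i\ne j),\qquad M_{ii}=\theta(i,i)+\tfrac12 ,
\end{equation}
where $\theta(i,i)$ is the limit of $\theta$, that is, the angle of the tangent. The term $\frac12$ is the quarter-turn that lays the strips flat, with the back-most one on the left, as the convention of~\cite{MT} requires. A matrix is \emph{valid} if it is the linking matrix of a folding. This makes precise the no-tearing criterion of~\cite{Olszewski}.

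A \emph{drawing} of $M$ is a sequence of levels, and its \emph{height} is their number. On each level, each strip goes straight, makes one half-twist, or crosses one adjacent strip. Counted with signs, strip $i$ must make $M_{ii}$ half-twists and must cross strip $j$ a total of $M_{ij}$ times. We distinguish two further properties.
\begin{itemize}
\item The drawing is \emph{tight} if strips $i$ and $j$ cross exactly $|M_{ij}|$ times.
\item It is \emph{faithful} if its braid is the one traced by the points during an isotopy from the straight arc to the folding.
\end{itemize}
The latter braid does not depend on the isotopy. Indeed, a braid that preserves the straight arc is a power of the full twist, because the complement of the arc in a disc is an annulus~\cite{FM}, and this power is read from $\theta$. A faithful drawing thus shows the template itself. The search in~\cite{Olszewski} ranges over tight drawings and does not examine faithfulness.

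Two parameters of $M$ govern the height:
\[
R=\max_i\sum_{j=1}^n|M_{ij}|,\qquad
\kappa=\min\{\kappa^+,\kappa^-\},\quad\text{where }\;
\kappa^\pm=\max_i\max\{\pm M_{i,i+1},0\}.
\]
Lemma~\ref{lem:max} will show that a valid matrix has $\kappa=0$ exactly when its off-diagonal entries do not take both signs.

\begin{theorem}\label{thm:main}
Validity of an $n\times n$ integer matrix can be decided in time $O(n^2)$. Let $M$ be valid and put $H=R+2\kappa(n-1)$.
\begin{enumerate}
\item[(a)] Every drawing of $M$ has height at least $R$.
\item[(b)] A faithful drawing of height at most $H$ can be computed in time $O(n^2+nH)$.
\item[(c)] If $\kappa=0$, this drawing is tight and has the minimal height $R$.
\end{enumerate}
\end{theorem}

Part (a) is immediate, since strip $i$ needs a separate level for each of at least $\sum_j|M_{ij}|$ events. Times are counted in arithmetic operations.

The case $\kappa=0$ includes the template of the Malasoma attractor used in~\cite{Olszewski}. Moreover, adding a global torsion $c$ to all entries preserves validity. Consecutive entries $M_{i,i+1}$ differ by at most one, so for $n\ge3$ every folding mechanism has $\kappa=0$ for all but at most $n-3$ values of $c$.

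\section{Related Work}
\label{sec:related}

Scheduling a prescribed list of crossings is now known as tangle-height minimization. Yamanaka \textit{et al.}~\cite{Yamanaka} proved that it is NP-hard to decide whether a list can be realized at all. Firman \textit{et al.}~\cite{Firman} proved this even for lists with at most eight crossings per pair. They also gave the best exact algorithm that we know of for general lists. On a list of $\ell$ crossings it takes $O((2\ell/n^2+1)^{n^2/2}\,1.62^n\,n)$ steps. For lists with at most one crossing per pair, Baumann and Rutter~\cite{BR} gave an exact algorithm with running time $O(n!\,1.325^n)$, and Sado and Igarashi~\cite{SI} showed that odd--even sorting uses at most one level more than the optimum. We borrow the odd--even schedule from the latter. Our matrices may have arbitrarily large entries, so the order of two strips no longer tells us whether to exchange them.

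Rosalie~\cite{Rosalie} generates valid matrices by concatenating smaller ones, and Olszewski \textit{et al.}~\cite{Olszewski} test necessary conditions. Foldings also occur as the meanders of Sturm attractors. The recurrences in our test are those of Fusco, Rocha and Fiedler for Morse indices and zero numbers; see~\cite{FR,RF} and the references there. We adapt them to arcs with free ends and torsions of either sign.

Wiest~\cite{Wiest} reads the Garside length of a braid from the winding numbers of its curve diagram. Lemma~\ref{lem:max} is a form of his result for our arcs. Garside length counts a whole permutation as one step, so the height requires a finer quantity, which we call the load. It is modelled on the grading of curves by Khovanov and Seidel~\cite{KS}. Lemma~\ref{lem:peak} follows an idea of Brav and Thomas~\cite{BT} and of Nordskova and Volkov~\cite{NV}: an extreme degree reveals a generator that can be removed from a positive braid. Our proofs are elementary and do not depend on these works.

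\section{From a Linking Matrix to a Template}
\label{sec:method}

Algorithm~\ref{alg:main} summarizes the method. Section~\ref{sec:validation} justifies its first line, and Section~\ref{sec:visualization} justifies the others.

\begin{algorithm}[t]
\caption{Drawing a linking matrix $M$.}
\label{alg:main}
\begin{algorithmic}[1]
\State reject $M$ unless it is symmetric and satisfies (V1)--(V3)
\State start from the folding of $M$; if $\kappa^+<\kappa^-$, reflect it in the $x$-axis
\State run Algorithm~\ref{alg:sweep}
\State reflect the arc in the $x$-axis and run Algorithm~\ref{alg:sweep} again
\State turn the non-empty rounds, in reverse order, into levels of crossings
\State add empty levels until each strip $i$ is idle on at least $|M_{ii}|$ levels
\State place the torsions of each strip on its idle levels
\end{algorithmic}
\end{algorithm}

\subsection{Validation of a Linking Matrix}
\label{sec:validation}

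For a symmetric integer matrix $M$, put $\delta_i=M_{i+1,i+1}-M_{ii}$ and
\[
\pi(i)=i+\#\{j>i: M_{ij}\text{ odd}\}-\#\{j<i: M_{ij}\text{ odd}\}.
\]
Let $I_i$ be the open interval with ends $\pi(i)$ and $\pi(i+1)$.

\begin{proposition}\label{prop:valid}
A symmetric integer matrix $M$ is valid if and only if the following conditions hold.
\begin{enumerate}
\item[(V1)] For all $i<n$, $\delta_i=\pm1$ and $M_{i,i+1}=\min\{M_{ii},M_{i+1,i+1}\}$.
\item[(V2)] The map $\pi$ is a permutation of $\{1,\dots,n\}$, and any two intervals $I_i$ and $I_k$ with $i\equiv k\pmod 2$ are nested or disjoint.
\item[(V3)] For all $i<n$ and $j\notin\{i,i+1\}$, the difference $M_{i+1,j}-M_{ij}$ is $\delta_i$ if $\pi(j)\in I_i$, and $0$ otherwise.
\end{enumerate}
A valid matrix determines its folding.
\end{proposition}

\begin{proof}
Let $M$ come from a folding. For $i<j$, the entry $M_{ij}$ is even exactly when $i$ lies to the left of $j$. Hence $\pi(i)$ is the position of $i$, and (V2) says that the semicircles do not cross.

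Suppose that the semicircle from $i$ to $i+1$ turns by $\delta\in\{1,-1\}$. Its tangent angle runs from $M_{i,i+1}-\delta/2$ to $M_{i,i+1}+\delta/2$. By~\eqref{eq:def}, this gives $\delta=\delta_i$ and (V1). As $\gamma(s)$ runs along this semicircle, the chord between $\gamma(s)$ and another point $j$ stays in a closed half-plane. It turns by $\delta_i$ in total if $j$ lies between the two ends, and by $0$ otherwise. This is (V3). The positions $\pi$, the signs $\delta_i$ and the entry $M_{11}$ determine the folding.

Conversely, assume (V1)--(V3). Say that $j$ precedes $i$ if $j<i$ and $M_{ij}$ is even, or if $j>i$ and $M_{ij}$ is odd. Of two distinct indices, exactly one precedes the other, and exactly $\pi(i)-1$ indices precede $i$. Since $\pi$ is a permutation, this relation is the linear order given by $\pi$: remove the index that nothing precedes, and use induction.

Place $i$ at $(\pi(i),0)$, and join it to $i+1$ by the semicircle that turns by $\delta_i$. Modulo $2$, its chord has angle $M_{i,i+1}$. By (V1), it therefore leaves in direction $M_{ii}-\frac12$ and arrives in direction $M_{i+1,i+1}-\frac12$. Consecutive semicircles thus lie on opposite sides of the axis, and by (V2) they form a folding. Choose $\theta$ so that $\theta(1,1)=M_{11}-\frac12$. The linking matrix of this folding has the same $\pi$, $\delta_i$ and first entry as $M$. It satisfies (V1) and (V3), which determine all the other entries, so it equals $M$.\qed
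\end{proof}

All three conditions can be checked in time $O(n^2)$. For example, the matrices
\begin{equation}\label{eq:examples}
E=\begin{bmatrix}
2&2&2&1&0\\ 2&3&2&1&1\\ 2&2&2&1&1\\ 1&1&1&1&0\\ 0&1&1&0&0
\end{bmatrix},\qquad
F=\left[\begin{array}{rrrrrrrr}
0&0&0&0&0&-1&-2&-2\\
0&1&1&1&0&-1&-1&-1\\
0&1&2&1&0&-1&-1&0\\
0&1&1&1&0&-1&-1&0\\
0&0&0&0&0&-1&-1&-1\\
-1&-1&-1&-1&-1&-1&-2&-2\\
-2&-1&-1&-1&-1&-2&-2&-2\\
-2&-1&0&0&-1&-2&-2&-1
\end{array}\right]
\end{equation}
are valid. From left to right, their points are $4,1,5,2,3$ and $6,1,7,4,3,8,2,5$.

The matrix $E$ shows that the tests described in~\cite{Olszewski} are not sufficient. Replace $E_{15}=E_{51}=0$ by $2$. This changes no parity and no $2\times2$ block on the diagonal, and neighbouring entries still differ by at most one. The new matrix therefore passes those tests. It is invalid, because it violates (V3) for $i=1$ and $j=5$.

The matrix $F$ shows that \emph{a valid matrix need not have a tight drawing}. Since $F_{13}=F_{38}=0$, strip $3$ would have to stay between strips $1$ and $8$. These two could then never cross, although $F_{18}=-2$. The search of~\cite{Olszewski}, like any algorithm that schedules the list $(|F_{ij}|)$, has no solution to find. An algorithm for all valid matrices must allow extra crossings.

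\subsection{Visualization of a Template}
\label{sec:visualization}

We build the drawing backwards, by deforming the folding into the straight arc.

\subsubsection{Monotone Arcs}

An arc is \emph{monotone} if its points have distinct abscissae and each edge is the graph of a function of $x$. Every folding is monotone. For $i\ne j$, let $L_{ij}$ be the integer nearest to $\theta(i,j)$. It is well defined because the chord is not vertical, and for a folding it equals $M_{ij}$. The \emph{winding} of the edge $e$ from $i$ to $i+1$ is $w(e)=L_{i,i+1}$. We call $e$ \emph{positive} if $w(e)>0$.

Number the positions of the points from left to right. \emph{Gap} $k$ is the open vertical strip between positions $k$ and $k+1$. An edge \emph{passes} each point whose abscissa lies strictly between those of its ends, and it does so either above or below. If $\gamma(s)$ lies on $e$ and in gap $k$, the \emph{load} of $e$ in that gap is
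\[
\lambda(e,k)=\sum_{j=1}^n\langle\theta(s,j)\rangle ,
\]
where $\langle\cdot\rangle$ denotes the nearest integer. No chord in this sum is vertical, so the load does not depend on the choice of $s$.

\begin{lemma}\label{lem:angles}
Let $e$ be an edge of a monotone arc, with left end $p$ and right end $q$.
\begin{enumerate}
\item[(i)] For $j\notin\{p,q\}$, the difference $L_{qj}-L_{pj}$ is $1$ if $e$ passes below $j$, is $-1$ if $e$ passes above $j$, and is $0$ otherwise. When $e$ passes $j$ from left to right, its load changes by the same amount. The $j$-th term of a load of $e$ is $L_{pj}$ or $L_{qj}$, and the terms for $p$ and $q$ equal $w(e)$.
\item[(ii)] If $e$ meets a gap next to its end $u$, its load there is $w(e)+\sum_{j\ne u}L_{uj}$.
\item[(iii)] If two edges leave a point to the right, the winding of the lower one exceeds that of the upper one by $1$. If they leave to the left, the winding of the upper one exceeds that of the lower one by $1$.
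\end{enumerate}
\end{lemma}

\begin{proof}
Move $\gamma(s)$ along $e$ from left to right. The integer $\langle\theta(s,j)\rangle$ changes only when the chord is vertical, that is, when $e$ passes $j$. The chord then turns counterclockwise if $e$ is below $j$, and clockwise if $e$ is above. Chords within a single edge are never vertical. This proves (i), and (ii) follows by letting $s$ tend to $u$.

For (iii), let the edges $e$ and $f$ join $u-1$ to $u$ and $u$ to $u+1$, both on the right of $u$. Move $(s,t)$ linearly from $(u-1,u)$ to $(u,u+1)$. The $x$-component of $\gamma(t)-\gamma(s)$ increases strictly from a negative to a positive value, so the chord is vertical exactly once. If $f$ is the lower edge, the chord turns from left to right through the downward direction, and $w(f)=w(e)+1$. Otherwise it turns through the upward direction, and $w(f)=w(e)-1$. Rotating the plane by a half-turn gives the other case.\qed
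\end{proof}

Let $u$ and $v$ be the points on the left and on the right of gap $k$. An edge that meets this gap is \emph{descending} if it passes above $u$ or ends at $u$, and also passes below $v$ or ends at $v$. The gap is \emph{ready} if it has no descending edge, except possibly a positive edge joining $u$ and $v$.

\begin{lemma}\label{lem:exchange}
If gap $k$ is ready, there is an isotopy to another monotone arc during which $u$ passes above $v$ and no other two points change their order. This \emph{exchange} has the following properties.
\begin{enumerate}
\item[(i)] It lowers $L_{uv}$ by one and changes no other entry.
\item[(ii)] Every other gap keeps its edges and their loads. A gap that is not adjacent to gap $k$ also remains ready or not ready.
\item[(iii)] An edge joining $u$ and $v$ loses two units of load. Afterwards, every other edge that meets gap $k$ has a load there that is one less than its load in gap $k-1$ or in gap $k+1$.
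\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a closed vertical strip that contains $u$ and $v$ in its interior and contains no other point. Inside $S$, the arc consists of
\begin{itemize}
\item \emph{through pieces}, which cross $S$ from side to side;
\item possibly an edge joining $u$ and $v$;
\item the set $U$ formed by $u$ and the pieces of its other edges;
\item the set $V$ formed by $v$ and the pieces of its other edges.
\end{itemize}
The through pieces cut $S$ into bands, and each of $U$ and $V$ lies in one band. No through piece is descending, so the band of $U$ is not lower than that of $V$. If the joining edge exists, the two bands are the same.

The set $U$ lies above $V$ on every vertical line that meets both. Indeed, if a piece of $U$ and a piece of $V$ overlap in $x$, they overlap at the abscissa of $u$ or of $v$. As neither is descending, a piece of $U$ that passes $v$ is above $v$, and a piece of $V$ that passes $u$ is below $u$. Disjoint graphs keep their order throughout their overlap. For the same reason, the joining edge runs below $U$ and above $V$.

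We can therefore redraw the arc in $S$ as follows, keeping all abscissae and the order on every vertical line. The through pieces become horizontal and all other pieces become segments. The sets $U$ and $V$ lie in two disjoint thin horizontal bands that contain no through piece, with $U$ in the higher one. If the joining edge exists, $U$ and $V$ have at most one piece each, and we make these pieces horizontal. Extend the redrawing to each side of $S$ by an increasing change of $y$. Linear interpolation of the ordinates is an isotopy to the new arc, and it changes no rounded angle.

Now slide $u$ to the right and $v$ to the left until they have traded abscissae. Keep all pieces straight, and keep their ends on the boundary of $S$ fixed. The sets $U$ and $V$ stay in their bands, and the joining segment meets them only at its ends. Hence no intersection arises, and the resulting arc is monotone.

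The chord between $u$ and $v$ turns clockwise through the vertical once, and no other chord between two points becomes vertical. This proves (i). The load in any other gap can be measured outside $S$, where the slide moves nothing, and the slide does not change how edges pass the other points. This proves (ii).

The loss of two units in (iii) follows from (i) and Lemma~\ref{lem:angles}(ii). After the exchange, $v$ is on the left of gap $k$ and $u$ is on its right. Any other edge that meets the gap passes above $v$ or below $u$. For a through piece this holds because it was not descending, and for a piece of $U$ or $V$ it holds because $U$ is above $V$. Lemma~\ref{lem:angles}(i) completes the proof.\qed
\end{proof}

An exchange thus pushes the loads in its gap below those in the neighbouring gaps. The next lemma shows that an exchange is available wherever the load is highest.

\begin{lemma}\label{lem:peak}
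Suppose that all positive edges have load at most $t$ in gaps $k-1$ and $k+1$, and that some positive edge $e$ has load at least $t$ in gap $k$. Then gap $k$ is ready.
\end{lemma}

\begin{proof}
The loads of $e$ in adjacent gaps differ by exactly one. So its load in a neighbouring gap, if it meets one, is smaller than in gap $k$. By Lemma~\ref{lem:angles}(i), $e$ passes below $u$ or ends at $u$, and it passes above $v$ or ends at $v$.

Let $f$ be a descending edge. If $f=e$, it joins $u$ and $v$ and is positive, which is allowed. Suppose that $f\ne e$. At the abscissa of $u$, the edge $f$ is at least as high as $e$, and at the abscissa of $v$ it is at most as high. Since $e$ and $f$ are disjoint inside the gap, there are only two possibilities:
\begin{itemize}
\item both end at $u$, and $f$ is the lower one;
\item both end at $v$, and $f$ is the upper one.
\end{itemize}
In either case, parts (iii) and (ii) of Lemma~\ref{lem:angles} give
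\[
w(f)=w(e)+1>0,\qquad \lambda(f,k)=\lambda(e,k)+1\ge t+1 .
\]
If $f$ did not join $u$ and $v$, it would pass below $v$ in the first case and above $u$ in the second. It would then have load at least $t+2$ in a neighbouring gap, contrary to the hypothesis. So $f$ is a positive edge joining $u$ and $v$.\qed
\end{proof}

\subsubsection{Sweep Construction}

Algorithm~\ref{alg:sweep} performs all possible exchanges in the odd and in the even gaps alternately. It never computes a load; loads serve only in the analysis. A winding changes only when the two ends of a positive edge are exchanged, and it then drops by one. If the sweep stops, it has therefore replaced each winding $w$ by $\min\{w,0\}$.

\begin{algorithm}[t]
\caption{Sweep.}
\label{alg:sweep}
\begin{algorithmic}[1]
\State $r\gets1$
\While{some edge is positive} \Comment{round $r$}
  \For{each gap $k\equiv r\pmod 2$}
    \If{gap $k$ is ready}
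      \State exchange its two points $u$ and $v$, and lower $L_{uv}=L_{vu}$ by one
    \EndIf
  \EndFor
  \State $r\gets r+1$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:decay}
If all loads of positive edges are initially at most $T$, then after $r$ rounds they are at most $T-r+1$. The sweep stops on every monotone arc.
\end{lemma}

\begin{proof}
Let $P(t)$ be the following statement: positive edges have load at most $t+1$ in the gaps examined in the coming round, and at most $t$ in the other gaps. Initially $P(T)$ holds. Assume $P(t)$ and perform one round. By Lemma~\ref{lem:exchange}(ii), the exchanges of this round do not interfere with each other, and the unexamined gaps keep their loads. No edge becomes positive.

In an examined gap that is not ready, positive edges have load at most $t-1$ by Lemma~\ref{lem:peak}. In a gap that is ready, they have load at most $t-1$ after the exchange, by Lemma~\ref{lem:exchange}(iii). The next round examines the other gaps, so $P(t-1)$ holds. This proves the first claim.

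The windings stay bounded below. By Lemma~\ref{lem:angles}(i), every $L_{ij}$ is within $n$ of a winding, so the loads stay bounded below as well. Hence no positive edge survives indefinitely.\qed
\end{proof}

\begin{lemma}\label{lem:max}
In a monotone arc, every $L_{ij}$ lies between the smallest and the largest winding.
\end{lemma}

\begin{proof}
Rotating the plane by a half-turn adds $1$ or $-1$ to all entries, as we choose. We may thus assume that the smallest winding is $0$. The sweep then ends with all windings equal to $0$. Every edge now runs to the right, so the whole arc is the graph of a function, no chord is vertical, and $L=0$. Exchanges only lower entries, so the initial entries were nonnegative. Reflection in the $x$-axis negates $\theta$ and gives the upper bound.\qed
\end{proof}

\begin{proposition}\label{prop:rounds}
Suppose that all windings are at least $-c$ and all loads are at most $T$, where $c,T\ge0$ are integers. Then the sweep stops within $T+c(n-2)$ rounds.
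\end{proposition}

\begin{proof}
The windings remain at least $-c$, and by Lemma~\ref{lem:max} so do all entries. By Lemma~\ref{lem:angles}(i), a load of a positive edge has two terms that are at least $1$ and $n-2$ terms that are at least $-c$. It is thus at least $2-c(n-2)$. After $T+c(n-2)$ rounds, Lemma~\ref{lem:decay} would bound it by $1-c(n-2)$, so no positive edge is left.\qed
\end{proof}

So far the arc could be any monotone arc. For a folding, the loads are controlled by the row sums.

\begin{lemma}\label{lem:initial}
All loads of the folding of $M$ lie in $[-R,R]$.
\end{lemma}

\begin{proof}
By (V1), an edge $e$ has ends $a$ and $b$ with $M_{aa}=w(e)$ and $M_{bb}=w(e)+1$. Traversed from $a$ to $b$, the semicircle turns counterclockwise. So it passes every point either rightwards and below or leftwards and above, and its load increases at each step. By Lemma~\ref{lem:angles}(ii), the load starts at $\sum_jM_{aj}$ and ends at $\sum_jM_{bj}-1$. All its values lie between these two numbers, and hence in $[-R,R]$.\qed
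\end{proof}

\subsubsection{Drawing of the Template}

We now prove parts (b) and (c) of Theorem~\ref{thm:main}, except for the running time. Reflection negates all entries and all loads. After line~2 of Algorithm~\ref{alg:main}, the windings are therefore at least $-\kappa$, and the loads are at most $R$ by Lemma~\ref{lem:initial}. By Proposition~\ref{prop:rounds}, the first sweep takes at most $R+\kappa(n-2)$ rounds.

After the next reflection, all windings lie in $[0,\kappa]$. By Lemma~\ref{lem:max}, so do all entries, and the loads are at most $\kappa n$. By Proposition~\ref{prop:rounds} with $c=0$, the second sweep takes at most $\kappa n$ rounds. The two sweeps together take at most $H=R+2\kappa(n-1)$ rounds.

The final arc has $L=0$ and is the graph of a function, so it can be straightened without any further exchange. Undo the reflections and read the whole deformation backwards. This is an isotopy from the straight arc to the folding, and each round becomes one level of disjoint crossings. A crossing is positive if its exchange was made after an even number of reflections, and negative otherwise. The resulting braid is faithful by construction, and its signed crossing numbers are the $M_{ij}$.

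It remains to place the torsions. The second sweep exchanges a pair $i,j$ some number $q\le\kappa$ of times, and the first sweep exchanges it at most $|M_{ij}|+q$ times. The crossings and torsions of strip $i$ thus number at most
\[
\sum_j|M_{ij}|+2\kappa(n-1)\le H .
\]
Hence line~6 keeps the height at most $H$. A half-twist slides freely along its strip, so it may be placed on any level where that strip is idle. This proves the height bound in (b).

If $\kappa=0$, then $q=0$ for all pairs and the drawing is tight. Its height is at most $H=R$, and equals $R$ by (a). This proves (c).

Table~\ref{tab:example} works through the matrix $E$ of~\eqref{eq:examples}, for which $R=9$ and $\kappa=0$. Read from the bottom up, the eight rounds are the levels of crossings. Strip~$2$ has six crossings and three torsions, so one level is added, and the height is $9$.

\begin{table}[t]
\centering
\caption{The sweep on the matrix $E$.}
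\label{tab:example}
\setlength{\tabcolsep}{10pt}
\begin{tabular}{cll}
\toprule
Round & Exchanges & Resulting order\\
\midrule
 & & $4\ 1\ 5\ 2\ 3$\\
1 & $(5,2)$ & $4\ 1\ 2\ 5\ 3$\\
2 & $(1,2),\ (5,3)$ & $4\ 2\ 1\ 3\ 5$\\
3 & $(1,3)$ & $4\ 2\ 3\ 1\ 5$\\
4 & $(2,3)$ & $4\ 3\ 2\ 1\ 5$\\
5 & $(4,3),\ (2,1)$ & $3\ 4\ 1\ 2\ 5$\\
6 & $(4,1)$ & $3\ 1\ 4\ 2\ 5$\\
7 & $(3,1),\ (4,2)$ & $1\ 3\ 2\ 4\ 5$\\
8 & $(3,2)$ & $1\ 2\ 3\ 4\ 5$\\
\bottomrule
\end{tabular}
\end{table}

\section{Performance Evaluation}
\label{sec:performance}

The evaluation in this section is analytical; we report no experiments.

\subsubsection{Running Time}

The algorithm does not store the arc. It stores the order of the points, the matrix $L$, the number of positive edges and, for each point $u$, the number $a(u)$ of edges that pass above $u$. By Lemma~\ref{lem:angles}(i), one subtraction tells how a given edge passes a given point. The counters can therefore be initialized in time $O(n^2)$ before each sweep.

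To test the gap between $u$ and $v$, we inspect directly the at most four edges that end at $u$ or $v$. For the other edges, we compute
\begin{align*}
d=a(u)-a(v)&-\#\{\text{edges that end at $v$ and pass above $u$}\}\\
&+\#\{\text{edges that end at $u$ and pass above $v$}\}.
\end{align*}
This is the number of edges that pass above $u$ and below $v$, minus the number that pass below $u$ and above $v$. An edge of the first kind would cross an edge of the second kind, so an edge of the first kind exists exactly when $d>0$. The test thus takes constant time.

An exchange changes only the counter $a(v)$, and only through the at most two edges that end at $u$. A round therefore takes time $O(n)$, and the whole algorithm takes time $O(n^2+nH)$. This completes the proof of Theorem~\ref{thm:main}.

For $\kappa=0$, the running time is linear in the size of the matrix plus the size of the drawing, which has $nR$ cells. For example, the spiral $M_{ij}=\min\{i,j\}-1$ is drawn with its optimal height $n(n-1)/2$ in time $O(n^3)$. On the same input, the bound of Firman \textit{et al.}~\cite{Firman} is $2^{\Theta(n^2\log n)}$.

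\subsubsection{Height}

The methods of~\cite{Olszewski,Firman} minimize the number of levels of crossings in a tight drawing, disregarding the torsions. Call this minimum $h^*$, and let $\tau=\max_i|M_{ii}|$.

\begin{corollary}
If $M$ is valid and $\kappa=0$, then a tight drawing exists and
\[
R-\tau\le h^*\le R,\qquad \tau\le\max\{\sqrt{2R},\,2R/n\}.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(c) gives a tight drawing and the bound $h^*\le R$. A strip with absolute row sum $R$ has at least $R-\tau$ crossings, so $h^*\ge R-\tau$. By (V1) and (V3), adjacent entries of a row differ by at most one. A row with a diagonal entry $\pm\tau$ therefore has $m=\min\{\tau,n\}$ entries whose absolute values are at least $\tau,\tau-1,\dots,\tau-m+1$. Hence $R\ge m\tau/2$, which gives the bound on $\tau$.\qed
\end{proof}

In~\cite{Olszewski} the torsions are drawn before the crossings, so the picture has $\tau+h^*\ge R$ levels. For $\kappa=0$, our drawing is thus never taller than the one found by exhaustive search, and it can be shorter. The Malasoma template of~\cite{Olszewski} takes one level of torsions and three levels of crossings in that layout, whereas $R=3$. If only the levels of crossings are counted, our drawing is within $\tau$ of $h^*$. This is a factor $1+o(1)$ as $n$ and $R$ grow.

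If $\kappa>0$, the entries take both signs and neighbouring entries differ by at most one, so all entries are $O(n)$. The height is then $O(n^2)$ and the running time is $O(n^3)$. This order of height is needed in the worst case, since the valid matrix $M_{ij}=\min\{i,j\}-\lceil n/2\rceil$ has $R=\Omega(n^2)$.

\section{Conclusion}
\label{sec:conclusion}

We have characterized the valid linking matrices and given a polynomial-time algorithm that draws the template of each of them faithfully. When all crossings have the same sign, the minimal height is the largest absolute row sum, and the algorithm attains it in linear time.

When both signs occur, we do not determine the minimal height. Our drawing may exceed it by up to $2\kappa(n-1)$ levels. This case includes many of the elementary matrices of~\cite{Rosalie}, which are normalized to have entries close to zero. The matrix $F$ shows that it is different in nature, since extra crossings can be unavoidable. It remains open whether a faithful drawing of minimal height can be found, or approximated within a constant factor, in polynomial time for these matrices.

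\end{document}
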